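\documentclass{amsart}

\usepackage{dsfont}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{mathrsfs}
\usepackage{a4wide}

\newcommand{\st}{\;\vline\;}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\circ}
\newcommand{\I}{\mathds{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\flip}{\boldsymbol{\sigma}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\Linf}{L^\infty}

\DeclareMathOperator{\B}{B}
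\DeclareMathOperator{\Inn}{Inn}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The central exact sequence via the bicommutant theorem]{The central exact sequence for locally compact quantum groups via the bicommutant theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzak, Skalski and So{\l}tan proved that the quotient of a locally compact quantum group $\mathbb{G}$ by its center is the quantum group $\mathrm{Inn}(\mathbb{G})$ of inner automorphisms. We give a short proof based on the bicommutant theorem and the cancellation law. It does not use the biduality theorem for coideals, the Podle\'s condition for actions, or the theory of normal quantum subgroups.
\end{abstract}

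\maketitle

\section{Introduction}\label{intro}

A group $G$ acts on itself by conjugation, and the elements which act trivially are the central ones. This gives the exact sequence
\[
\{e\}\longrightarrow\cZ(G)\longrightarrow G\longrightarrow\Inn(G)\longrightarrow\{e\}.
\]
For locally compact $G$ the same fact can be expressed through functions: the coefficients of the conjugation action on the group von Neumann algebra generate $\Linf\bigl(G/\cZ(G)\bigr)$. In this form the statement makes sense for quantum groups.

Central subgroups and centers of compact quantum groups were studied in \cite{Wang,Patri,Chirva}, and their Hopf algebraic counterparts in \cite{And,CK}. The locally compact case is due to Kasprzak, Skalski and So{\l}tan \cite{KSS}. They define the center $\cZ(\QG)$ by the largest Baaj-Vaes subalgebra contained in the center $\hh{\sZ}$ of $\Linf(\hh{\QG})$, and $\Inn(\QG)$ by the algebra $\sM\subset\Linf(\QG)$ generated by the coefficients of the adjoint action. Their main theorem \cite[Theorem 3.1]{KSS} says that $\Inn(\QG)=\QG/\cZ(\QG)$. The construction of $\sM$ was later extended to other actions in \cite{KKS}.

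The proof in \cite{KSS}, the only one known to us in this generality, draws on three general theorems. The Podle\'s condition for actions on von Neumann algebras \cite[Corollary 2.7]{proj}, followed by a computation with the pentagon equation, identifies $\sM'\cap\Linf(\hh{\QG})$. The passage from normality to strong normality \cite[Theorem 4.6]{ext} makes $\QG/\cZ(\QG)$ a quantum group. Finally, biduality for coideals \cite[Theorem 3.9]{KaspSol} recovers $\sM$ from its relative commutant. A variant sketched after \cite[Corollary 3.2]{KSS} avoids the second theorem, but keeps the other two.

We show that none of the three is needed. The idea is to take the commutant of $\sM$ in $\hh{\sZ}$ rather than in $\Linf(\hh{\QG})$. The algebra $\sL=\hh{\sZ}\cap\sM'$ is central by definition, and the bicommutant theorem gives generators for its commutant:
\[
\sL'=\Linf(\hh{\QG})\vee\Linf(\hh{\QG})'\vee\sM.
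\]
The one inclusion we need (Lemma \ref{key}) is checked on these generators. The cancellation law then finishes the proof: applied to $\hh{\QG}$ it identifies $\sL$, and applied to $\QG/\cZ(\QG)$ it identifies $\sM$. Apart from the basic structure of a locally compact quantum group we use only the Baaj-Vaes theorem, which is already required to define the objects in the statement.

Several elementary observations are taken from \cite{KSS}, and all are proved again below. These are the equivalence \eqref{switch}, the calculation showing that $\sM$ is a coideal, the shape of formula \eqref{ZZ}, and the use of the modular conjugation on central elements.

The next subsection fixes the notation and lists the facts we quote. Section \ref{centre} identifies the center, and Section \ref{inner} completes the proof of the main theorem. In Section \ref{kernel}, which is not needed for that proof, we also recover the one-sided description of the center given in \cite[Theorem 2.10]{KSS}.

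\subsection{Background and terminology}

We work with the locally compact quantum groups of \cite{KV,KVvN}, in the conventions of \cite{KSS}. Fix such a quantum group $\QG$ and put
\[
\sA=\Linf(\QG),\qquad\hh{\sA}=\Linf(\hh{\QG}),\qquad\hh{\sZ}=\hh{\sA}\cap\hh{\sA}'.
\]
These algebras act on $\cH=L^2(\QG)$, and commutants are taken in $\B(\cH)$. Subalgebras are unital von Neumann subalgebras, and $\flip$ is the tensor flip. We freely use the commutation theorem for tensor products \cite[Section IV.5]{Tak} and its usual consequences. In particular, membership in a tensor product can be tested one leg at a time by slice maps, and the center of $\hh{\sA}\vtens\hh{\sA}$ is $\hh{\sZ}\vtens\hh{\sZ}$.

The multiplicative unitary $\ww\in\hh{\sA}\vtens\sA$ and the comultiplications $\Delta$, $\hh{\Delta}$ satisfy
\begin{equation}\label{W}
\Delta(a)=\ww(a\tens\I)\ww^*,\qquad
\flip\bigl(\hh{\Delta}(y)\bigr)=\ww^*(\I\tens y)\ww,\qquad
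(\id\tens\Delta)\ww=\ww_{12}\ww_{13}
\end{equation}
for $a\in\sA$ and $y\in\hh{\sA}$. The slices $(\omega\tens\id)\ww$, $\omega\in\B(\cH)_*$, generate $\sA$. The unitary antipode $R$ is an involutive anti-automorphism of $\sA$, the scaling group $(\tau_t)_{t\in\RR}$ consists of automorphisms, and
\begin{equation}\label{Rtau}
\Delta\comp R=\flip\comp(R\tens R)\comp\Delta,\qquad
\Delta\comp\tau_t=(\tau_t\tens\tau_t)\comp\Delta.
\end{equation}
The corresponding maps for $\hh{\QG}$ are $\hh{R}$ and $\hh{\tau}_t$. If $\hh{J}$ and $\hh{\nabla}$ are the modular conjugation and modular operator of the right Haar weight on $\hh{\sA}$, then
\begin{equation}\label{impl}
R(a)=\hh{J}a^*\hh{J},\qquad\tau_t(a)=\hh{\nabla}^{it}a\hh{\nabla}^{-it},\qquad a\in\sA
\end{equation}
(see \cite[Section 2]{KVvN}, or \cite[Section 2.1]{KKS} for the present conventions). As for any von Neumann algebra in standard form, central elements satisfy
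\begin{equation}\label{fix}
\hh{J}z^*\hh{J}=z,\qquad\hh{\nabla}^{it}z\hh{\nabla}^{-it}=z,\qquad z\in\hh{\sZ}.
\end{equation}

A subalgebra $\sN\subset\sA$ is a \emph{left coideal} if $\Delta(\sN)\subset\sA\vtens\sN$. It is a \emph{Baaj-Vaes subalgebra} if $\Delta(\sN)\subset\sN\vtens\sN$ and $\sN$ is preserved by $R$ and all $\tau_t$. By \eqref{Rtau}, a left coideal preserved by $R$ also satisfies $\Delta(\sN)\subset\sN\vtens\sA$. Hence \emph{a left coideal preserved by $R$ and all $\tau_t$ is a Baaj-Vaes subalgebra}. The \emph{Baaj-Vaes theorem} \cite[Proposition 10.5]{BV} states that a Baaj-Vaes subalgebra, with the restricted comultiplication, is a locally compact quantum group.

A \emph{closed quantum subgroup} $\QH$ of $\QG$ is given by a Baaj-Vaes subalgebra $\Linf(\hh{\QH})\subset\hh{\sA}$, and by definition
\[
\Linf(\QG/\QH)=\Linf(\hh{\QH})'\cap\sA.
\]
A sequence $\{e\}\to\QH\to\QG\to\KK\to\{e\}$ is \emph{exact} if $\Linf(\KK)$ is embedded in $\sA$, compatibly with the comultiplications, with image $\Linf(\QG/\QH)$ (\cite[Definition 3.2]{VV}, in the form of \cite[Definition 6.1]{ext}).

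We shall use the following weak form of the well-known cancellation law. It holds for every locally compact quantum group, and we include the short proof.

\begin{lemma}\label{cancel}
The algebra $\sA\vtens\sA$ is generated by $\Delta(\sA)$ and $\sA\tens\I$. It is also generated by $\Delta(\sA)$ and $\I\tens\sA$.
\end{lemma}

\begin{proof}
Let $\sD$ be generated by either pair. Then $\B(\cH)\vtens\sD$ contains $(\id\tens\Delta)\ww=\ww_{12}\ww_{13}$ and one of the unitaries $\ww_{12}$, $\ww_{13}$, so it contains both. Slicing off the first leg shows that $\sD$ contains $\sA\tens\I$ and $\I\tens\sA$.
\end{proof}

\section{The center as a relative commutant}\label{centre}

In this section we describe the center of $\QG$ in terms of the adjoint action. For $T\in\B(\cH)$ put
\[
\Phi(T)=\ww(T\tens\I)\ww^*\in\B(\cH)\vtens\sA.
\]
The restriction of $\Phi$ to $\sA$ is $\Delta$, and its restriction to $\hh{\sA}$ is the adjoint action. Define
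\[
\sM=\bigl\{(\omega\tens\id)\Phi(x)\st x\in\hh{\sA},\ \omega\in\B(\cH)_*\bigr\}''\subset\sA,
\qquad
\sL=\hh{\sZ}\cap\sM'.
\]
Conjugating by $\ww^*$ and flipping the legs, we see from \eqref{W} that for $T\in\B(\cH)$ and $y\in\hh{\sA}$
\begin{equation}\label{switch}
\bigl[\Phi(T),\I\tens y\bigr]=0\quad\Longleftrightarrow\quad\bigl[\I\tens T,\hh{\Delta}(y)\bigr]=0.
\end{equation}

\begin{lemma}\label{key}
We have $\Phi(\sL')\subset\B(\cH)\vtens\sM$. Consequently $\hh{\Delta}(y)\in\hh{\sA}\vtens\sL$ for every $y\in\hh{\sA}\cap\sM'$.
\end{lemma}

\begin{proof}
Consider the von Neumann algebra $\sP=\bigl\{T\in\B(\cH)\st\Phi(T)\in\B(\cH)\vtens\sM\bigr\}$. It contains $\hh{\sA}$ by the definition of $\sM$. It contains $\hh{\sA}'$, since $\Phi(T)=T\tens\I$ for $T\in\hh{\sA}'$. It also contains $\sM$. Indeed, for $x\in\hh{\sA}$ we have
\[
(\id\tens\Delta)\Phi(x)=\ww_{12}\Phi(x)_{13}\ww_{12}^*\in\B(\cH)\vtens\B(\cH)\vtens\sM,
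\]
and slicing off the first leg shows that the generators of $\sM$ lie in $\sP$. Therefore
\[
\sP'\subset\hh{\sA}'\cap\hh{\sA}\cap\sM'=\sL,
\]
and $\sL'\subset\sP$ by the bicommutant theorem.

If now $y\in\hh{\sA}\cap\sM'$, then $\I\tens y$ commutes with $\Phi(\sL')$. By \eqref{switch}, $\hh{\Delta}(y)$ commutes with $\I\tens\sL'$, so it lies in $\hh{\sA}\vtens\sL$.
\end{proof}

\begin{theorem}\label{thmZ}
We have
\begin{equation}\label{ZZ}
\sL=\bigl\{y\in\hh{\sA}\st\hh{\Delta}(y)\in\hh{\sZ}\vtens\hh{\sZ}\bigr\},
\end{equation}
and $\sL$ is the largest Baaj-Vaes subalgebra of $\hh{\sA}$ contained in $\hh{\sZ}$.
\end{theorem}

\begin{proof}
Let $y\in\hh{\sA}$. Since $\hh{\Delta}$ is injective, $y\in\hh{\sZ}$ if and only if $\hh{\Delta}(y)$ commutes with $\hh{\Delta}(\hh{\sA})$. By \eqref{switch}, $y\in\sM'$ if and only if $\hh{\Delta}(y)$ commutes with $\I\tens\hh{\sA}$. By Lemma \ref{cancel} for $\hh{\QG}$, the two conditions together say that $\hh{\Delta}(y)$ is central in $\hh{\sA}\vtens\hh{\sA}$. This proves \eqref{ZZ}.

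The maps $\hh{R}$ and $\hh{\tau}_t$ preserve $\hh{\sZ}$, so by \eqref{ZZ} and \eqref{Rtau} they preserve $\sL$. By Lemma \ref{key}, $\sL$ is a left coideal. Thus it is a Baaj-Vaes subalgebra. Any Baaj-Vaes subalgebra contained in $\hh{\sZ}$ lies in $\sL$ by \eqref{ZZ}.
\end{proof}

According to \cite[Definition 2.2]{KSS}, Theorem \ref{thmZ} says that $\sL=\Linf\bigl(\hh{\cZ(\QG)}\bigr)$. The subgroup $\cZ(\QG)$ is normal, that is, $\ww^*(\sL\tens\I)\ww\subset\sL\vtens\sA$, because $\sL\tens\I$ commutes with $\ww$.

\section{The quotient by the center}\label{inner}

We can now prove the main theorem of \cite{KSS}, together with the fact that the quotient is a quantum group.

\begin{theorem}\label{main}
For every locally compact quantum group $\QG$, the algebra $\Linf\bigl(\QG/\cZ(\QG)\bigr)$ is a Baaj-Vaes subalgebra of $\Linf(\QG)$, and it is equal to $\sM$.
\end{theorem}

\begin{proof}
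Put $\sN=\Linf\bigl(\QG/\cZ(\QG)\bigr)=\sL'\cap\sA$. The definition of $\sL$ gives $\sM\subset\sN$, and Lemma \ref{key} gives
\begin{equation}\label{NM}
\Delta(\sN)=\Phi(\sN)\subset\sA\vtens\sM.
\end{equation}
In particular $\sN$ is a left coideal. By \eqref{fix}, the maps $T\mapsto\hh{J}T^*\hh{J}$ and $T\mapsto\hh{\nabla}^{it}T\hh{\nabla}^{-it}$ fix $\sL$ pointwise, so they preserve $\sL'$. By \eqref{impl}, $R$ and $\tau_t$ therefore preserve $\sN$. Thus $\sN$ is a Baaj-Vaes subalgebra, and $(\sN,\Delta|_{\sN})$ is a locally compact quantum group.

Lemma \ref{cancel}, applied to this quantum group, shows that $\sN\vtens\sN$ is generated by $\Delta(\sN)$ and $\sN\tens\I$. By \eqref{NM}, both lie in $\sA\vtens\sM$. Hence $\I\tens\sN\subset\sA\vtens\sM$, that is, $\sN\subset\sM$.
\end{proof}

In \cite[Definition 3.3]{KSS} the quantum group $\Inn(\QG)$ is defined to be the pair $(\sM,\Delta|_{\sM})$. We have therefore obtained the following.

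\begin{corollary}
The pair $(\sM,\Delta|_{\sM})$ is a locally compact quantum group, $\Inn(\QG)=\QG/\cZ(\QG)$, and the sequence
\[
\{e\}\longrightarrow\cZ(\QG)\longrightarrow\QG\longrightarrow\Inn(\QG)\longrightarrow\{e\}
\]
is exact.
\end{corollary}

\section{The kernel of the adjoint action}\label{kernel}

On the way to their theorem, the authors of \cite{KSS} show that every element of $\hh{\sA}$ commuting with $\sM$ is central. We did not need this, but it too can be proved without the three theorems listed in the introduction. We use one more basic fact, that invariant elements are constant \cite[Theorem 2.1]{MRW}:
\begin{equation}\label{const}
\text{if $b\in\hh{\sA}$ and $\hh{\Delta}(b)=\I\tens b$, then $b\in\CC\I$.}
\end{equation}
The conjugation by $U$ below is a standard device from Landstad's duality theory \cite{Land}.

\begin{proposition}
We have $\sL=\hh{\sA}\cap\sM'=\bigl\{y\in\hh{\sA}\st\hh{\Delta}(y)\in\hh{\sA}\vtens\hh{\sZ}\bigr\}$.
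\end{proposition}

\begin{proof}
The second equality follows from \eqref{switch}, and clearly $\sL\subset\hh{\sA}\cap\sM'$. Take $y\in\hh{\sA}\cap\sM'$ and put $z=\hh{R}(y)$. By Lemma \ref{key}, \eqref{Rtau} and the equality $\hh{R}(\sL)=\sL$, we have $\hh{\Delta}(z)\in\sL\vtens\hh{\sA}$.

Let $\pi\colon\sL\to\B(\cK)$ be the GNS representation of the quantum group $(\sL,\hh{\Delta}|_{\sL})$, and let $U\in\B(\cK)\vtens\sL$ be its multiplicative unitary. As in \eqref{W},
\[
(\pi\tens\id)\hh{\Delta}(l)=U\bigl(\pi(l)\tens\I\bigr)U^*\quad(l\in\sL),\qquad
(\id\tens\hh{\Delta})U=U_{12}U_{13}.
\]
Put $X=(\pi\tens\id)\hh{\Delta}(z)$ and $Y=U^*XU$, both in $\B(\cK)\vtens\hh{\sA}$. Coassociativity gives $(\id\tens\hh{\Delta})X=U_{12}X_{13}U_{12}^*$, and so
\[
(\id\tens\hh{\Delta})Y=U_{13}^*U_{12}^*\bigl(U_{12}X_{13}U_{12}^*\bigr)U_{12}U_{13}=Y_{13}.
\]
Applying \eqref{const} to the slices $(\omega\tens\id)Y$, we get $Y\in\B(\cK)\tens\I$. Hence $X=UYU^*\in\B(\cK)\vtens\sL$, and since $\pi$ is faithful, $\hh{\Delta}(z)\in\sL\vtens\sL$. Now $z\in\sL$ by \eqref{ZZ}, and $y=\hh{R}(z)\in\sL$.
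\end{proof}

\end{document}
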